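\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,titlesec}
\usepackage[margin=2.7cm]{geometry}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\rr}[1]{\overrightarrow{#1}}
\newcommand{\lr}[1]{\overleftarrow{#1}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\newcommand{\lt}{{\triangleright}}
\newcommand{\rt}{{\triangleleft}}
\DeclareMathOperator{\val}{val}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
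\end{center}

\begin{center}
{\LARGE\scshape Almost convergent presentations\\[4pt]
and the word problem for monoids}

\bigskip\hrule\bigskip

\begin{minipage}{14cm}\small
\noindent\textbf{Abstract --}
We prove that a finitely generated monoid has a decidable word problem
if and only if it embeds in a monoid presented by a finite string
rewriting system with three properties: it is confluent, its leftmost
strategy terminates, and every word has only finitely many reducts.
The rules are unconditional and the three properties hold for all
words. With finitely many auxiliary objects, the monoid is obtained
exactly, as an endomorphism monoid. This answers the embedding question
for convergent presentations with termination weakened to the last two
properties. The question with full termination is not settled here. We
also show that no recursively enumerable class of confluent systems
suffices for such a theorem.

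\smallskip\noindent\textbf{Keywords --} String rewriting, polygraphs,
normalisation strategies, word problem, embedding theorems.

\smallskip\noindent\textbf{M.S.C. 2020 --} 68Q42, 20M05, 03D40, 18N30.
\end{minipage}
\end{center}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Higher-dimensional rewriting studies a monoid or a category through
presentations in which every word can be rewritten to a unique normal
form. A normalisation strategy selects one such reduction for each
word, and strategies are the starting point for building polygraphic
resolutions, of globular~\cite{GM12,Polybook} or cubical
shape~\cite{MMS25}. Malbos, Massacrier and Struth introduced single-set
cubical categories as a step towards carrying out these constructions
with a proof assistant~\cite{MMS24}. This article is about the scope of
the method, and does not depend on the shape of the higher cells. Which
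monoids can be computed by finitely many rules and a normalisation
strategy? And can the confluence of those rules always be verified?

A decidable word problem is necessary. Squier showed that it does not
guarantee a finite convergent presentation, that is, a finite
terminating and confluent one~\cite{Squier87,SOK94}. Giving up
termination does not help. The irreducible words of a finite system
form a regular language, and there are finitely presented monoids, and
even groups, with a decidable word problem and no regular set of unique
representatives~\cite{CM12,Bodart22}.

These obstructions leave open the possibility of enlarging the monoid,
as in the embedding theorem of Boone and Higman~\cite{BH74}. This leads
to a question that goes back to Bauer's work of the
1980s~\cite{Bauer81,Bauer85}; see also~\cite{OK97}.
\begin{quote}
Does every finitely generated monoid with a decidable word problem
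embed in a monoid with a finite convergent presentation?
\end{quote}
The positive results known to us either control rewriting only on
distinguished words or change the notion of rewriting. Bauer arranges
the rules in levels~\cite{Bauer85}, and Dei\ss{} obtains an embedding
theorem for conditional rules~\cite{Deiss92}. For groups, a recent
preprint constructs simple overgroups of type
$F_\infty$~\cite{OpenAI26}. This removes the homological obstruction in
that case, but it is not a statement about rewriting systems.

The difficulty is that a rule cannot see the ends of the word to which
it is applied. One can easily simulate a machine that multiplies two
adjacent encoded elements. But two such machines may compete for the
same data, and their conflict must be resolved in every factor of the
word, including factors in which neither machine can finish.

Our main result gives a positive answer for ordinary rules, with
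termination replaced by two of its consequences. Call a system
\emph{almost convergent} if it is confluent, its leftmost strategy
terminates, and every word has finitely many reducts.
Theorem~\ref{T:Main} states that \emph{a finitely generated monoid has
a decidable word problem if and only if it embeds in a monoid with a
finite almost convergent presentation}. In such a presentation, an
infinite reduction stays in a finite set of words, from each of which
the leftmost strategy still leads to the normal form. Rewriting at
random terminates with probability one. These systems are in particular
quasi-convergent, a class for which Alleaume and Malbos have studied
coherent presentations~\cite{AM16}. Our systems do have cycles, so we
do not answer the question above in its original form.

The proof has two independent parts. The first gives normal forms that
can be recognised by inspecting adjacent letters, although computing
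them requires a machine. The second turns any such normal forms into a
finite system. It avoids the conflict just described by obtaining the
two sides of each equation as the two outcomes of a pursuit on a
circular track. In an incomplete factor the track is cut, and only one
outcome remains.

Section~\ref{S:Rewriting} fixes the terminology and explains how to
pass from categories to monoids. The two parts of the proof occupy
Sections~\ref{S:Local} and~\ref{S:Finite}. More specifically,
Proposition~\ref{P:Local} constructs the normal forms,
Subsection~\ref{SS:Polygraph} lists the rules, and
Theorem~\ref{T:Realisation} establishes their properties. In
Section~\ref{S:Universality} we deduce the main theorem and show, in
Theorem~\ref{T:Barrier}, that no sound proof assistant can verify the
confluence of enough systems to cover all decidable monoids.
Section~\ref{S:Conclusion} discusses what remains open.

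\section{Almost convergent systems}
\label{S:Rewriting}

We work with typed words, because types exclude most meaningless
configurations. Subsection~\ref{SS:Forget} shows that they can be
forgotten at the end.

\subsection{Polygraphs}

\subsubsection{Words and rules}
A \emph{$2$-polygraph} $R$ consists of a directed graph and a set of
rules~\cite{Polybook}. We call the vertices \emph{objects}, the edges
\emph{letters} and the paths \emph{words}. Words are composed from left
to right, and empty words are written $1$. A \emph{rule} $l\to r$ is a
pair of words with the same source and the same target. We always
assume that left-hand sides are non-empty and that distinct rules have
distinct left-hand sides. The polygraph is \emph{finite} if it has
finitely many objects, letters and rules.

A \emph{redex} is an occurrence of a left-hand side in a word. It
determines a step $ulv\to urv$. The \emph{reducts} of $w$ are the words
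$w'$ with $w\to^*w'$, and a word without redexes is \emph{irreducible}.
The category \emph{presented} by $R$ has as arrows the words modulo the
equivalence generated by the steps. A \emph{string rewriting system} is
a $2$-polygraph with one object. It presents a monoid. All embeddings
of monoids preserve the unit.

\subsubsection{Almost convergence}
The \emph{leftmost redex} of a reducible word is the longest among the
redexes that start furthest to the left. A \emph{leftmost reduction}
contracts the leftmost redex at each step. We call $R$ \emph{almost
convergent} if
\begin{enumerate}[\bf (i)]
\item it is confluent,
\item every leftmost reduction is finite,
\item every word has finitely many reducts.
\end{enumerate}
By (i) and (ii), every word is equivalent to exactly one irreducible
word, its \emph{normal form}. Property~(iii) implies quasi-termination
in the sense of~\cite{Dershowitz87,AM16}. Finite convergent systems are
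almost convergent, by K\"onig's lemma.

\begin{lemma}
\label{L:Consequences}
Let $R$ be finite and almost convergent. Then normal forms are
computable. Moreover, if at each step a redex is chosen uniformly at
random, then every word reaches its normal form with probability one.
\end{lemma}

\begin{proof}
Leftmost reduction computes normal forms. Random reduction of a word is
a Markov chain on its finite set of reducts. The normal form is an
absorbing state that can be reached from every state.
\end{proof}

\subsection{Forgetting types}
\label{SS:Forget}

Let $R^\circ$ be the string rewriting system with the same letters and
rules as $R$, in which all sequences of letters are allowed. It
presents the universal monoid of the category presented by $R$. The
following proof uses the standard normal form for that monoid.

\begin{lemma}
\label{L:Forget}
If $R$ is finite and almost convergent, then so is $R^\circ$. Every
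endomorphism monoid of the category presented by $R$ embeds in the
monoid presented by $R^\circ$.
\end{lemma}

\begin{proof}
A sequence of letters factorises uniquely as $w_1\cdots w_k$, where the
$w_j$ are non-empty words of $R$ and no two consecutive ones are
composable. Call $k$ its breadth. Every redex lies in one $w_j$. A step
either replaces $w_j$ by a non-empty word with the same source and
target, or deletes $w_j$ and lowers the breadth.

We prove (ii) and (iii) by induction on the breadth. As long as the
breadth is unchanged, a leftmost reduction performs the leftmost
reductions of $w_1,\dots,w_k$ in turn. So it stops or lowers the
breadth. There are finitely many reducts of breadth $k$. Each has
finitely many one-step reducts of smaller breadth, and the induction
hypothesis applies to these.

Next consider sequences of arrows of the presented category. Allow an
identity to be deleted and two adjacent composable arrows to be
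replaced by their composite. This rewriting shortens sequences, and it
is locally confluent by the category axioms. Hence it has unique normal
forms, by Newman's lemma. Sequences of letters that are equivalent in
$R^\circ$ have the same normal form in this sense. If $w_1\cdots w_k$
is irreducible in $R^\circ$, then no $w_j$ represents an identity,
because $w_j$ is a non-empty normal form of $R$. The normal form of the
sequence therefore consists of the $k$ arrows represented by the $w_j$,
and these arrows determine the $w_j$. Thus equivalent irreducible words
of $R^\circ$ are equal. With (ii), this proves confluence. It also
proves the last claim, as normal forms of $R$ are irreducible in
$R^\circ$.
\end{proof}

\section{Local normal forms}
\label{S:Local}

In this section we describe an arbitrary computable monoid by normal
forms that avoid finitely many factors of length two. Finite sets of
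rules play no role yet.

\subsection{Local normalisations}

\subsubsection{Definition}
\label{SSS:LocalNorm}
Let $\Gamma$ be a finite strongly connected graph. A \emph{local
normalisation} on $\Gamma$ is a computable map $f$ from words to words,
preserving sources and targets, for which there are a set $Z$ of words
of length two and a map $h$ from words to $\Nbb$ such that
\begin{enumerate}[\bf (N1)]
\item $f(u\,f(v)\,w)=f(uvw)$,
\item $f(u)=u$ if and only if $u$ has no factor in $Z$,
\item $|u|\leq h(u)$ and $h(u\,f(v)\,w)\leq h(uvw)$, and the second
  inequality is strict if $v$ is non-empty and $f(v)$ is empty.
\end{enumerate}
A word is \emph{stable} if it has no factor in $Z$. By (N1) and (N2),
each $f(u)$ is stable, and the stable words form a category
$\mathcal{C}_f$ with composition $(u,v)\mapsto f(uv)$.

\subsubsection{Explanation of axioms}
Axiom (N1) is the usual law for a normalisation map;
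compare~\cite{DG16}. Axiom (N2) says that normal forms can be
recognised locally. It says nothing about how they are computed. Axiom
(N3) bounds the words that arise when factors are normalised in an
arbitrary order. It is used only to bound the number of reducts.

\subsection{Local normalisations for computable monoids}

A monoid is \emph{computable} if it is finite or isomorphic to a monoid
on $\Nbb$ with computable multiplication. A finitely generated monoid
is computable precisely when its word problem is decidable.

\begin{proposition}
\label{P:Local}
Every infinite computable monoid $M$ is isomorphic to an endomorphism
monoid of $\mathcal{C}_f$ for some local normalisation $f$.
\end{proposition}

The proof takes up the rest of this subsection.

\subsubsection{Blocks}
\label{SSS:Blocks}
Fix a computable enumeration $m_0,m_1,\dots$ of $M\setminus\{1\}$
without repetitions. Let $Q$ be the infinite $2$-polygraph with objects
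$o,i$, with letters
\[
\langle\;:o\to i,\qquad x:i\to i,\qquad \rangle:i\to o,
\]
and with rules $[m][m']\to[mm']$ for $m,m'\neq1$. Here
$[m_n]=\langle x^n\rangle$ is called a \emph{block}, and $[1]$ is the
empty word at $o$. Each step lowers the number of letters $\langle$,
and each word has finitely many reducts.

A word that does not visit $o$ is a power of $x$. Every other word is
uniquely of the form $p\,[n_1]\cdots[n_k]\,q$ with
$n_1,\dots,n_k\in M\setminus\{1\}$, where $p$ is empty or of the form
$x^j\rangle$, and $q$ is empty or of the form $\langle x^j$. It reduces
to the irreducible word $p\,[n_1\cdots n_k]\,q$, and this expression is
invariant under steps because $M$ is associative. So $Q$ is convergent
and the endomorphism monoid of $o$ is $M$. We write $\widehat w$ for
the normal form of $w$ in $Q$. A word is irreducible if and only if it
does not contain two adjacent blocks.

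\subsubsection{Labels}
\label{SSS:Labels}
A \emph{label} is a quadruple
$\lambda=(\alpha,\beta,\gamma,\delta)\in(\mathbb{Z}/2)^4$. The objects
of $\Gamma$ are the pairs $(s,\lambda)$ of an object of $Q$ and a
label. For each letter $y:s\to t$ of $Q$ and all labels
$\lambda,\lambda'$, there is a letter $(s,\lambda)\to(t,\lambda')$
\emph{over} $y$. For $\lambda\neq\lambda'$ there is also a
\emph{silent} letter $(s,\lambda)\to(s,\lambda')$. This graph is finite
and strongly connected. Let $\pi$ be the map from words of $\Gamma$ to
words of $Q$ that forgets labels and deletes silent letters.

A word without silent letters consists of a word $y_1\cdots y_n$ of $Q$
and labels $\lambda_0,\dots,\lambda_n$, where $\lambda_k$ sits between
$y_k$ and $y_{k+1}$. For $0<k<n$ consider the equations
\begin{equation}
\label{E:Ring}
\begin{aligned}
(\alpha_k,\beta_k)&=
\begin{cases}
(\delta_k+1,\ \alpha_{k-1})&\text{if } y_k=\langle\,,\\
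(\alpha_{k-1},\ \beta_{k-1})&\text{otherwise,}
\end{cases}\\
(\gamma_k,\delta_k)&=
\begin{cases}
(\beta_k,\ \gamma_{k+1})&\text{if } y_{k+1}=\,\rangle,\\
(\gamma_{k+1},\ \delta_{k+1})&\text{otherwise.}
\end{cases}
\end{aligned}
\end{equation}
For a given $k$, they involve only the $k$-th and $(k+1)$-th letters.
Let $Z$ consist of the words of length two that contain a silent letter
or violate~\eqref{E:Ring} at their middle label.

\subsubsection{Explanation of the equations}
The equations run a wire around each pair of adjacent blocks. It goes
to the right through the first block as $\alpha$ and through the second
as $\beta$. It returns through the second as $\gamma$ and through the
first as $\delta$. It contains one negation, so it has no stable state.
The same principle keeps a token circulating in Dijkstra's
self-stabilising ring~\cite{Dijkstra74}. A wire that is cut by an end
of the word does have a stable state.

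\begin{lemma}
\label{L:Ring}
Let $w:s\to t$ be a word of $Q$ and let $\lambda,\lambda'$ be labels.
If $w$ is irreducible, there is exactly one word
$u:(s,\lambda)\to(t,\lambda')$ without factors in $Z$ such that
$\pi(u)=w$. If $w$ is reducible, there is none.
\end{lemma}

\begin{proof}
A word that has a silent letter and no factor in $Z$ has length one. So
if $w$ is empty, then $u$ must be empty if $\lambda=\lambda'$, and must
be the silent letter otherwise. Now let $w=y_1\cdots y_n$ with
$n\geq1$. We have to count the solutions of~\eqref{E:Ring} with
$\lambda_0=\lambda$ and $\lambda_n=\lambda'$.

The equations express each unknown bit in terms of exactly one other
bit, its predecessor. Following predecessors, we move as follows until
position $0$ or $n$ is reached:
\begin{itemize}
\item from a bit $\delta$, to the right until $y_{k+1}=\,\rangle$, and
  then to $\gamma_{k+1}$;
\item from a bit $\gamma$, to the right until $y_{k+1}=\,\rangle$, and
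  then to $\beta_k$;
\item from a bit $\beta$, to the left until $y_k=\langle\,$, and then
  to $\alpha_{k-1}$;
\item from a bit $\alpha$, to the left until $y_k=\langle\,$, and then
  to $\delta_k$.
\end{itemize}
A cycle of predecessors must use all four kinds of bits. It thus passes
through some $\delta_k$ with $y_k=\langle$ and then meets two letters
$\rangle$ to its right. In view of the types of the letters, $w$
contains two adjacent blocks. Hence if $w$ is irreducible, every chain
of predecessors ends at position $0$ or $n$, and there is exactly one
solution.

Conversely, suppose that $w$ contains two adjacent blocks. Start from
the bit $\delta$ just after their first letter. The four moves return
to this bit and visit only positions strictly inside the factor formed
by the two blocks. Exactly one equation on this cycle contains the term
$+1$, so there is no solution.
\end{proof}

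\begin{proof}[Proof of Proposition~\ref{P:Local}]
Let $f(u)$ be the word given by Lemma~\ref{L:Ring} for
$\widehat{\pi(u)}$ and the end labels of $u$. This map is computable.
Axiom (N1) holds because $Q$ is convergent, and (N2) follows from the
lemma. The stable loops at $(o,0)$ correspond to the words $[m]$ for
$m\in M$, and they compose as in $M$.

For (N3), let $h(u)$ be the number of silent letters of $u$ plus the
sum of the lengths of all reducts of $\pi(u)$ in $Q$, including
$\pi(u)$ itself. Then $|u|\leq h(u)$. Replace a non-empty factor $v$ of
a word by $f(v)$, which has at most one silent letter. If $\pi(v)$ is
reducible, the set of reducts in $Q$ loses a word of length at least
four and gains none, so $h$ decreases strictly. If $\pi(v)$ is
irreducible, the image under $\pi$ is unchanged. In that case $f(v)$
can be silent or empty only if $v$ consists of silent letters. Thus $h$
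does not increase, and it decreases strictly if $f(v)$ is empty.
\end{proof}

\section{Finite presentations of local normalisations}
\label{S:Finite}

Throughout this section we fix a local normalisation $f$ on a graph
$\Gamma$, with $Z$ and $h$ as in~\ref{SSS:LocalNorm}.

\begin{theorem}
\label{T:Realisation}
There is a finite almost convergent $2$-polygraph $R_f$ whose graph
contains $\Gamma$, such that $\mathcal{C}_f$ is the full subcategory of
the presented category on the objects of $\Gamma$.
\end{theorem}

We define $R_f$ in Subsection~\ref{SS:Polygraph}, analyse its words in
Subsection~\ref{SS:Pieces} and prove the theorem in
Subsection~\ref{SS:Proof}.

\subsection{The polygraph}
\label{SS:Polygraph}

\subsubsection{The machine}
\label{SSS:Machine}
We use a theorem of Davis~\cite{Davis56}; see~\cite{BO84} for its use
in string rewriting. \emph{From a Turing machine that computes a total
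function on words, one can effectively construct a deterministic
one-tape machine that computes the same function and halts from every
configuration with finitely many non-blank cells, whether or not it is
reachable from an input.}

We apply this to $f$, extended by the identity to sequences of letters
that are not words of $\Gamma$. The tape alphabet contains a blank
$\square$ and a copy $\underline a$ of each letter $a$ of $\Gamma$. We
may assume that there is a single halting state $H$ and that every
other state has a transition for every tape symbol. We may also assume
that the machine starts in a state $q_0\neq H$ on the blank just to the
right of its input, since an initial scan to the left over the input
letters always ends. On input $\underline v$, for a word $v$ of
$\Gamma$, the underlined letters on the final tape spell
$\underline{f(v)}$.

\subsubsection{Objects and letters}
The objects of $\Gamma$ are called \emph{outer}, and its letters and
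words \emph{plain}. We add \emph{inner} objects $\mathbf 0$,
$\mathbf 1$ and $(I,s)$, for every subset $I$ of a two-element set
$J=\{A,B\}$ and every outer object $s$. The additional letters are as
follows, for all outer objects $s$, plain letters $a:s\to t$, subsets
$I\subseteq J$, elements $X\in J\setminus I$, tape symbols $c$ and
states $q$:
\[
\begin{array}{ll}
\text{left markers}&
\lm_s:s\to(\varnothing,s),\qquad \lt_s:s\to\mathbf 0,\\[2pt]
\text{right markers}&
\rmk_s:(J,s)\to s,\qquad \rt_s:\mathbf 1\to s,\\[2pt]
\text{barred letters}&
\bar a:(I,s)\to(I,t),\\[2pt]
\text{tape letters}&
c:\mathbf 0\to\mathbf 0,\qquad c:\mathbf 1\to\mathbf 1,\\[2pt]
\text{runners}&
\rr X,\lr X:(I,s)\to(I\cup\{X\},s),\\[2pt]
\text{controls}&
G,W_A,W_B:(\varnothing,s)\to(J,s),\qquad
L_s,K_s:\mathbf 0\to(J,s),\qquad q:\mathbf 0\to\mathbf 1.
\end{array}
\]
Letters with different sources or targets are distinct, even when we
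write them alike, and we omit subscripts where possible. For outer
objects $s,t$ we fix a plain word $p_{s,t}:s\to t$, which is empty if
$s=t$.

\subsubsection{Rules}
\label{SSS:Rules}
Each scheme below stands for all its instances whose left-hand side is
a word. The right-hand side is typed so as to have the same source and
target. Here $\{X,Y\}=\{A,B\}$, the letters $a,b$ are plain, and
$c,d,e$ are tape symbols.

The \emph{pursuit rules} are
\begin{gather}
\rr X\bar a\to\bar a\rr X,\qquad \bar a\lr X\to\lr X\bar a,\tag{P1}\\
\rr X\,\rmk\to\lr X\,\rmk,\qquad \lm\,\lr X\to\lm\,\rr X,\tag{P2}\\
\rr X\,\lr Y\to\lr Y\,\rr X,\tag{P3}\\
\rr X\,\rr Y\to W_X,\qquad \lr Y\,\lr X\to W_X,\tag{P4}\\
\bar a\,W_X\to W_X\,\bar a.\tag{P5}
\end{gather}
The \emph{machine rules} first load the input:
\begin{equation}
\lm\,W_B\to\lt\,L,\qquad L\,\bar a\to\underline a\,L,\qquad
L\,\rmk\to q_0\,\rt.\tag{M1}
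\end{equation}
They simulate the machine in the manner of Post~\cite{Post47}:
\begin{equation}
q\,c\to d\,q',\qquad e\,q\,c\to q'e\,d,\qquad
\lt\,q\,c\to\lt\,q'\,\square\,d,\qquad q\,\rt\to q\,\square\,\rt.
\tag{M2}
\end{equation}
Here $q\neq H$, and the transition for $(q,c)$ writes $d$ and enters
$q'$. We include the first scheme if it moves to the right, and the
second and third if it moves to the left. The remaining machine rules
unload the result:
\begin{gather}
H\,c\to c\,H,\qquad H\,\rt\to K\,\rmk,\qquad
\lt_s\,K_t\to\lm\,W_A\,\bar p_{s,t},\tag{M3}\\
c\,K_t\to
\begin{cases}
K_s\,\bar a&\text{if $c=\underline a$ for a plain letter $a:s\to t$,}\\
K_t&\text{otherwise.}
\end{cases}\tag{M4}
\end{gather}
The \emph{output rules} are
\begin{equation}
\lm\,W_A\,\bar a\,\bar b\to a\,\lm\,W_A\,\bar b,\qquad
\lm\,W_A\,\bar a\,\rmk\to a,\qquad
\lm\,W_A\,\rmk\to 1.\tag{O}
\end{equation}
Finally, the \emph{entry rules} are
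\begin{gather}
ab\to\lm\,G\,\bar a\,\bar b\,\rmk\quad\text{for }ab\in Z,\tag{E1}\\
a\,\lm\,G\,\bar b\to\lm\,G\,\bar a\,\bar b,\tag{E2}\\
G\,\bar a\to\bar a\,G,\qquad G\,\rmk\to\lr B\,\rr A\,\rmk,\qquad
G\to W_A.\tag{E3}
\end{gather}
There are finitely many rules, and their left-hand sides are distinct.
The pursuit, machine and output rules are called \emph{basic}. The
basic rules together with (E3) are called \emph{internal}.

\subsubsection{Explanation of rules}
Between the markers $\lm$ and $\rmk$, two runners move back and forth
over a barred word $\bar v$. The two directions of travel form a
circular track. If $A$ catches $B$ from behind, the result is $v$. If
$B$ catches $A$, the machine runs and the result is $f(v)$. Both
outcomes are possible, and this imposes the equation $v=f(v)$. The
pursuit has the shape of the classical locally confluent system
$\bullet\leftarrow\bullet\rightleftarrows\bullet\to\bullet$, which is
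not confluent~\cite{Huet80}. But its cycle needs both markers. If one
is missing, the pursuit has a single outcome and imposes no equation
between irreducible words. The entry rules start a pursuit only at an
unstable factor.

\subsection{Pieces}
\label{SS:Pieces}

\subsubsection{Open and closed pieces}
Cut a word at every visit to an outer object. This splits it into plain
letters and other non-empty factors, which we call \emph{pieces}. A
piece is \emph{closed} if its source and target are both outer, and
\emph{open} otherwise. Open pieces occur only at the two ends of a
word. The following facts can be read off from the types and the rules.
\begin{itemize}
\item A left marker can only be the first letter of a piece, and a
  right marker only the last. A piece is closed if and only if it has
  both.
\item A piece has either one control and no runner, or no control and
  at most one runner with each of the names $A,B$. A closed piece
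  without a control has both runners.
\item Every redex of an internal rule lies within a piece. Internal
  rules turn a closed piece into a plain word followed by at most one
  closed piece. They turn an open piece into a plain word followed by
  an open piece, and no plain letter appears if the source is inner.
\item A piece with a control other than $G$ has at most one redex. It
  has exactly one if it is closed.
\item In a closed piece with runners, each runner forms a redex with
  the adjacent letter towards which it points. As $G$ is itself a
  redex, every closed piece is reducible.
\end{itemize}

\begin{lemma}
\label{L:Termination}
The internal rules terminate on every open piece and on every piece
with a control other than $G$. Leftmost reduction with the internal
rules terminates on every piece.
\end{lemma}

\begin{proof}
A piece goes through some of the following phases, in this order: the
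control $G$, runners, $W_B$, $L$, states other than $H$, then $H$, $K$
and $W_A$. In the phases $G$, $W_B$, $L$, $H$ and $K$, the control
moves in one direction over finitely many letters. The control $W_A$
moves to the left and then consumes barred letters. The steps (M2)
simulate an initial part of a computation from a finite configuration,
with at most one insertion of a blank by the last scheme between
consecutive transitions. They terminate by~\ref{SSS:Machine}.

It remains to consider runners. In an open piece a marker is missing,
so each runner turns at most once. Rules (P1) and (P3) preserve the
length of the piece and move each runner involved in its own direction.
So this phase is finite too.

In a closed piece, the leftmost redex is formed by the left runner $X$
and the letter towards which it points. Hence $X$ moves, turning at
$\lm$ if necessary, until it points to the right and is next to $Y$. If
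$Y$ points to the right, (P4) ends the phase. Otherwise they cross
by~(P3). Then $Y$ is the left runner and $X$ points to the right, so
the same argument ends with (P4).
\end{proof}

\begin{lemma}
\label{L:Open}
Every open piece has a unique normal form for the basic rules.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Termination} and Newman's lemma, it suffices to check
local confluence. Two distinct overlapping redexes lie in one piece,
which then has no control. So they are redexes of (P1)--(P4), all of
length two. As a piece has at most two runners, there are five
overlaps. The first is $\rr X\bar a\lr Y$, whose two reducts are joined
by
\[
\bar a\rr X\,\lr Y\to\bar a\lr Y\,\rr X\to\lr Y\bar a\rr X
\leftarrow\lr Y\,\rr X\bar a\leftarrow\rr X\,\lr Y\bar a.
\]
In the other four, either $X$ catches $Y$ at once or $Y$ moves first.
If $Y$ moves first, then $X$ can follow:
\begin{align*}
\rr X\,\rr Y\bar a&\to\rr X\bar a\rr Y\to\bar a\rr X\,\rr Y
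  \to\bar a\,W_X\to W_X\,\bar a,\\
\bar a\lr Y\,\lr X&\to\lr Y\bar a\lr X\to\lr Y\,\lr X\bar a
  \to W_X\,\bar a,\\
\rr X\,\rr Y\,\rmk&\to\rr X\,\lr Y\,\rmk\to\lr Y\,\rr X\,\rmk
  \to\lr Y\,\lr X\,\rmk\to W_X\,\rmk,\\
\lm\,\lr Y\,\lr X&\to\lm\,\rr Y\,\lr X\to\lm\,\lr X\,\rr Y
  \to\lm\,\rr X\,\rr Y\to\lm\,W_X.
\end{align*}
Applying (P4) at once gives the same final words, after one further
step (P5) in the second line.
\end{proof}

\subsubsection{Values}
Let $\sigma$ be a closed piece. If it begins with $\lm$, its barred
letters spell a plain word with the same source and target as $\sigma$,
which we call its \emph{content}. If $\sigma$ contains $G$ or runners,
let $\val(\sigma)$ be its content. Otherwise $\sigma$ has a unique
maximal reduction by basic rules. This reduction ends in a plain word,
which we take as $\val(\sigma)$. We put $\val(a)=a$ for plain letters
and extend $\val$ multiplicatively to all words with outer source and
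target.

\begin{lemma}
\label{L:Value}
A closed piece with content $v$ has value $v$ if it contains $W_A$, and
value $f(v)$ if it contains $W_B$. Consequently, a step on a word with
outer source and target preserves its value, unless it is a step
\textup{(P4)} with $X=B$. Such a step changes the value of one piece
from $v$ to $f(v)$.
\end{lemma}

\begin{proof}
By (P5) the piece reduces to $\lm\,W_X\,\bar v\,\rmk$. If $X=A$, the
output rules yield $v$. If $X=B$, rules (M1) yield
$\lt\,\underline v\,q_0\,\rt$. Then (M2) runs the machine, and $H$
moves to the right marker. The underlined letters now spell $f(v)$, a
word with the same source $s$ and target as $v$. So (M4) bars all of
them, deletes the other tape letters and ends with $K_s$. As $p_{s,s}$
is empty, we reach $\lm\,W_A\,\overline{f(v)}\,\rmk$ and then $f(v)$.

Basic steps in a piece with a control preserve the value by definition.
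Rules (P1)--(P4) and (E3) preserve the content, so their effect on the
value is given by the first claim. Rules (E1) and (E2) move plain
letters into the content of a piece with control $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Realisation}}
\label{SS:Proof}

We establish the three properties in turn, beginning with the leftmost
strategy.

\begin{lemma}
\label{L:Round}
Let $v=uab$ be a plain word such that $ua$ is stable and $ab\in Z$. Let
$w_-$ be empty or an irreducible open piece with outer target. Then the
leftmost reduction of any word $w_-\,v\,w'$ passes through
$w_-\,f(v)\,w'$.
\end{lemma}

\begin{proof}
No redex starts in $w_-$, because the redexes that do not lie within a
piece begin with a plain letter. The first step is therefore (E1)
at~$ab$. The plain word to the left of the new piece is stable, so (E2)
is leftmost until we obtain $w_-\,\lm\,G\,\bar v\,\rmk\,w'$. Among the
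redexes starting at $G$, those of length two are preferred. This leads
to the piece $\lm\,\bar v\,\lr B\,\rr A\,\rmk$. Now $B$ is the left
runner, and the leftmost reduction of the piece continues as
\[
\lm\,\bar v\,\lr B\,\rr A\,\rmk\ \to^*\ 
\lm\,\lr B\,\bar v\,\rr A\,\rmk\ \to^*\ 
\lm\,\bar v\,\rr B\,\rr A\,\rmk\ \to\ 
\lm\,\bar v\,W_B\,\rmk\ \to^*\ f(v).
\]
In the last part the piece has a unique redex at each stage. The
letters already output form a prefix of the stable word $f(v)$, and the
piece contains no $G$. So no redex starts further to the left.
\end{proof}

\begin{lemma}
\label{L:Leftmost}
Every leftmost reduction in $R_f$ is finite.
\end{lemma}

\begin{proof}
If the word begins with a piece whose source is inner, this piece is
reduced first. It becomes irreducible by Lemma~\ref{L:Termination}. So
consider a word $w_-\,u\,\sigma\,w'$, where $w_-$ is as in
Lemma~\ref{L:Round}, $u$ is plain and stable, and $\sigma$ is a plain
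letter or a piece. We claim that its leftmost reduction stops or
reaches a word $w_-\,u'\,w'$ with $u'$ plain and stable. The lemma then
follows by induction on the length of $\sigma w'$.

If $\sigma$ is a plain letter, either $u\sigma$ is stable or
Lemma~\ref{L:Round} applies. Let $\sigma$ be a piece. If it begins with
$\lm\,G\,\bar b$, then (E2) first moves all of $u$ into it, and the
next step moves $G$ away from the left marker. In every case, (E2)
never applies to this piece afterwards, since internal rules neither
create $G$ nor move it to the left. The reduction now performs the
leftmost internal steps of the piece, which are finite in number by
Lemma~\ref{L:Termination}. It is interrupted only when an output letter
makes the plain word to the left unstable. By Lemma~\ref{L:Round}, each
interruption is finite, restores stability and leaves everything to the
right of that letter unchanged. A closed piece thus disappears. An open
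piece is at the end of the word, and the reduction stops.
\end{proof}

\begin{lemma}
\label{L:Confluence}
The polygraph $R_f$ is confluent. The normal form of a word $w$ with
outer source and target is $f(\val(w))$.
\end{lemma}

\begin{proof}
We construct a map $\nu$ on words that is invariant under all steps and
fixes irreducible words. First let $w$ contain no $G$. If $w$ visits no
outer object, let $\nu(w)$ be its normal form for the basic rules.
Otherwise write $w=w_-w_0w_+$, where $w_0$ runs from the first to the
last visit to an outer object. Each of $w_-$ and $w_+$ is empty or an
open piece. By Lemma~\ref{L:Open} they have basic normal forms $w'_-$
and $p\,w'_+$, where $p$ is plain and each of $w'_-,w'_+$ is empty or
an open piece. Put
\[
\nu(w)=w'_-\;f\bigl(\val(w_0)\,p\bigr)\;w'_+.
\]
A basic step in an open piece preserves $\nu$ by Lemma~\ref{L:Open}. If
it outputs a letter, this letter merely passes from $p$ to $w_0$. A
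basic step in $w_0$ preserves $\nu$ by Lemma~\ref{L:Value} and (N1).

For arbitrary $w$, put $\nu(w)=\nu(\theta(w))$, where $\theta$ replaces
each $G$ by $W_A$. The basic rules contain no $G$, so they still
preserve $\nu$. For each entry rule $l\to r$, the word $\theta(r)$
reduces to $\theta(l)$ by basic rules. Indeed,
\begin{gather*}
\lm\,W_A\,\bar a\,\bar b\,\rmk\to^*ab,\qquad
\lm\,W_A\,\bar a\,\bar b\to a\,\lm\,W_A\,\bar b,\\
\bar a\,W_A\to W_A\,\bar a,\qquad
\lr B\,\rr A\,\rmk\to\lr B\,\lr A\,\rmk\to W_A\,\rmk,
\end{gather*}
and the two sides of $G\to W_A$ have the same image. Hence every step
preserves $\nu$.

An irreducible word contains no $G$ and no closed piece. Its open
pieces are basic normal forms, and its plain part is stable because
of~(E1). So it is fixed by $\nu$, by (N2). By Lemma~\ref{L:Leftmost},
every word $w$ reduces to an irreducible word, which must be $\nu(w)$.
Thus all reducts of $w$ reduce to $\nu(w)$, and both claims follow.
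\end{proof}

\begin{lemma}
\label{L:FiniteReducts}
Every word of $R_f$ has finitely many reducts.
\end{lemma}

\begin{proof}
The graph of $R_f$ is strongly connected, so every word is a factor of
a word with outer source and target. It suffices to treat a word $w$ of
the latter kind. Let $n(w)$ be $h(\val(w))$ plus the number of pieces
of $w$ whose value is empty.

No step increases $n$. To see this, consider first a step (P4) with
$X=B$. It changes the value of a piece from $v$ to $f(v)$. By (N3), it
does not increase $h(\val(w))$, and it lowers this number if it creates
a new piece of empty value. All other steps preserve $\val(w)$. The
only ones that create a piece or change its value are (E1), (E2) and
the first output rule. In each case the resulting piece has non-empty
value.

Let $w'$ be a reduct of $w$ and put $N=n(w)$. Since
$|\val(w')|\leq h(\val(w'))$, the word $w'$ consists of at most $N$
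plain letters and pieces. It remains to see that these pieces range
over a finite set. Each of them arises by internal steps either from a
piece of $w$, or from a piece $\lm\,G\,\bar v\,\rmk$ produced by (E1)
or (E2), where $|v|\leq N$. There are finitely many such starting
pieces. Each has finitely many internal reducts: its length stays
bounded as long as it contains $G$ or runners, and afterwards its
reduction is deterministic and finite.
\end{proof}

By Lemmas~\ref{L:Leftmost}, \ref{L:Confluence}
and~\ref{L:FiniteReducts}, $R_f$ is almost convergent. By
Lemma~\ref{L:Confluence}, its normal forms between outer objects are
the stable plain words, and the composite of $u$ and $v$ has normal
form $f(uv)$. This completes the proof of
Theorem~\ref{T:Realisation}.\qed

\section{Universality and its verification}
\label{S:Universality}

\subsection{The embedding theorem}

We can now combine the two constructions.

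\begin{theorem}
\label{T:Main}
A monoid is computable if and only if it is isomorphic to an
endomorphism monoid of a category presented by a finite almost
convergent $2$-polygraph. Every computable monoid embeds in a monoid
presented by a finite almost convergent string rewriting system. A
finitely generated monoid has such an embedding if and only if its word
problem is decidable.
\end{theorem}

\begin{proof}
A finite monoid has a finite convergent presentation given by its
multiplication table. For an infinite computable monoid, apply
Proposition~\ref{P:Local} and Theorem~\ref{T:Realisation}. Conversely,
in a finite almost convergent polygraph the irreducible loops at an
object form a decidable set, and their multiplication is computable by
Lemma~\ref{L:Consequences}. This proves the first claim. The second
follows from Lemma~\ref{L:Forget}. Finally, an embedding of a finitely
generated monoid is given by finitely many words, so
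Lemma~\ref{L:Consequences} decides the word problem of that monoid.
\end{proof}

\subsection{Limits of verification}

The confluence of our systems rests on (N1), and hence on the
associativity of an infinite multiplication table. One might hope for a
better construction whose confluence always follows from a checkable
criterion. The next result rules this out. Its proof is an enumeration
argument of the kind used by Boone and Rogers~\cite{BR66}.

\begin{theorem}
\label{T:Barrier}
Let $\mathcal{K}$ be a recursively enumerable set of finite confluent
string rewriting systems. There is a finitely presented monoid with a
decidable word problem that embeds in no monoid presented by a member
of $\mathcal{K}$ in which every word has a normal form.
\end{theorem}

\begin{proof}
For a Turing machine $T$, define $\mu_T(n,k)=n+k+1$ for $n,k\in\Nbb$,
with the following exception. If $T$ halts on the empty input after
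exactly $j$ steps, put $\mu_T(j+1,0)=0$ and $\mu_T(0,j+1)=1$. The map
$\mu_T$ is total and computable, uniformly in $T$.

Define $f_T$ on the graph $\Gamma$ of~\ref{SSS:Labels} as in the proof
of Proposition~\ref{P:Local}, but compute $\widehat w$ by the leftmost
reduction for the rules
$\langle x^n\rangle\langle x^k\rangle\to\langle x^{\mu_T(n,k)}\rangle$.
Then $f_T$ is total and computable, and it preserves sources and
targets. This is all that is needed to write down the rules
of~\ref{SSS:Rules} and to prove Lemma~\ref{L:Value}. Forgetting types,
we obtain effectively from $T$ a finite presentation of a monoid $N_T$.
For every plain word $v$, the piece $\lm\,\bar v\,\lr B\,\rr A\,\rmk$
reduces both to $v$ and to $f_T(v)$. So $v=f_T(v)$ in $N_T$. Let $g_n$
be the stable loop at $(o,0)$ over $\langle x^n\rangle$. Then
$g_ng_k=g_{\mu_T(n,k)}$ in $N_T$.

If $T$ does not halt, then $f_T$ is the local normalisation of
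Proposition~\ref{P:Local} for $M=(\Nbb,+)$ and $m_n=n+1$. So $N_T$ has
a decidable word problem and $g_0\neq g_1$. If $T$ halts after $j$
steps, then $g_0g_n=g_{n+1}$ for $n\leq j$. Hence $g_{j+1}$ is a power
of $g_0$, and $g_0=g_{j+1}g_0=g_0g_{j+1}=g_1$.

Suppose that the theorem fails for $\mathcal{K}$. Consider the
following finite data: a system $R\in\mathcal{K}$, a word of $R$ for
each generator of $N_T$, conversions in $R$ that verify the defining
relations of $N_T$, and reductions of the images of $g_0$ and $g_1$ to
distinct irreducible words. If $T$ does not halt, such data exist by
assumption. Conversely, if they exist, the confluence of $R$ shows that
$g_0\neq g_1$ in $N_T$, so $T$ does not halt. A search for these data
would therefore enumerate the machines that do not halt, which is
impossible.
\end{proof}

For instance, $\mathcal{K}$ may be the set of systems whose confluence
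can be proved in Isabelle/HOL, or in any other recursively axiomatised
logic, provided the logic is sound for such statements. The monoid of
Theorem~\ref{T:Barrier} then embeds in monoids with finite almost
convergent presentations, but the logic proves the confluence of none
of these presentations.

\section{Conclusion}
\label{S:Conclusion}

We have shown that, up to embedding, decidability of the word problem
is the only obstruction to computing in a finitely generated monoid
with a finite confluent system and its leftmost strategy. One may
require in addition that every word has finitely many reducts. Three
directions remain.

First, the embedding question for convergent presentations is still
open. Our systems have cycles for two reasons: the runners may lap
forever, and a pursuit won by $A$ restores the word from which it
started. Removing these cycles needs a further idea, since a finite
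convergent presentation forces the ambient monoid to have finite
derivation type~\cite{SOK94} and to be of type
$FP_\infty$~\cite{Kobayashi90}. Our construction makes no attempt to
control relations among relations.

Second, one can ask for explicit coherent presentations and polygraphic
resolutions of $R_f$. The methods for quasi-terminating systems
in~\cite{AM16} and the cubical contractions of~\cite{MMS25} are natural
tools for this.

Third, Theorem~\ref{T:Barrier} does not prevent a formal proof of
Theorem~\ref{T:Realisation}, which takes the axioms of a local
normalisation as hypotheses. Such a formalisation would reduce the
verification of each of our systems to that of the algorithm from which
it is built.

\end{document}
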